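\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defeq}{\mathrel{\vcentcolon\equiv}}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathbf N}
\newcommand{\PN}{\mathcal P}
\newcommand{\id}{\mathsf{id}}
\newcommand{\fun}{\mathsf{fun}}
\newcommand{\graph}{\mathsf{graph}}
\newcommand{\below}{\sqsubseteq}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Scott's $D_\infty$ in Predicative Univalent Foundations\\
via the Graph Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
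  We give a short proof of the theorem of de Jong and Escard\'o that, in
  constructive and predicative univalent foundations, Scott's inverse limit
  $D_\infty$ is a pointed, locally small, algebraic dcpo isomorphic to its own
  function space. All of these properties are read off from one explicit
  retraction of the powerset of the natural numbers onto $D_\infty$. The
  isomorphism holds because $D_\infty$ and its function space split the same
  idempotent. Algebraicity holds because this idempotent lies above the
  identity, as an induction on natural numbers shows. The proof uses no
  colimits, step functions, bases for the finite stages or ordered sets of
  tokens. It yields Scott's original isomorphism, and a compact basis indexed by
  the natural numbers.
\end{abstract}

\section{Introduction}

Scott's $D_\infty$~\cite{Scott1972} is the inverse limit of a tower of directed
complete posets (dcpos) in which each stage $D_{n+1}$ consists of the continuous
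endofunctions of $D_n$. It is isomorphic to its own function space, and is
therefore a model of the untyped $\lambda$-calculus.

De Jong and Escard\'o~\cite{dJE2021} established this in univalent foundations
without excluded middle, choice or propositional resizing. Taking $D_0$ to be
the lifting of the unit type, they proved that $D_\infty$ is a non-trivial
pointed dcpo, with carrier in the universe $\U_1$ and suprema of directed
families indexed in $\U_0$, that $D_\infty \cong D_\infty^{D_\infty}$, and that
$D_\infty$ is locally small and algebraic with a small basis.

In this paper we give a simpler proof of the whole statement
(Theorems~\ref{thm:iso} and~\ref{thm:algebraic}), in the same foundations and
for the same inverse limit. Let $\PN$ be the powerset of the natural numbers,
with the operations $\fun$ and $\graph$ of the graph model. We define continuous
maps $s : D_\infty \to \PN$ and $r : \PN \to D_\infty$ and, writing
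$c \defeq s \circ r$, we verify that
\[
  r \circ s = \id, \qquad
  c(x) = \graph(c \circ \fun(x) \circ c), \qquad
  x \subseteq c(x).
\]
The first formula gives the least element and local smallness, the second gives
the isomorphism, and the third gives algebraicity. Questions of size are settled
in $\PN$, where inclusion is a small proposition by definition. We assume no
results of domain theory.

\paragraph*{Organization}
\emph{Section~\ref{sec:foundations}}: The type theory.
\emph{Section~\ref{sec:basic}}: Dcpos, exponentials, the graph model and its
retracts.
\emph{Section~\ref{sec:Dinfty}}: The inverse limit, the retraction, the
isomorphism.
\emph{Section~\ref{sec:algebraic}}: The compact basis.
\emph{Section~\ref{sec:conclusion}}: Scope of the argument and further
questions.

\paragraph*{Related Work}
The proof in~\cite{dJE2021}, revised in~\cite{deJongThesis,deJong2024,dJE2024},
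has two parts. The isomorphism is obtained following Scott~\cite{Scott1972} (see
\cite{SmythPlotkin1982} for the categorical form and~\cite{Ericson2026} for a
recent formalization of Scott's paper). One builds maps between any two stages,
embeds the stages in the limit, shows that the limit is also a colimit, and
checks that the two maps given by the universal properties are inverse.
Algebraicity then needs a second development. Step functions carry a compact
basis from $D_n$ to $D_{n+1}$, local smallness is carried along so that the step
functions can be defined, and both are passed to the limit. Our retraction
replaces both parts. In particular, we never need to know that any $D_n$ is
algebraic or locally small.

Another approach presents the model by tokens, either as a filter
model~\cite{CDHL1984} or as the lower sets of one of Krivine's ordered
webs~\cite{Krivine1993,Berline2000,Breuvart2016}. This quickly produces
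\emph{some} algebraic solution of $D \cong D^D$. To obtain the theorem above,
one has to construct the order on tokens, describe the function space in terms
of that order, and then still identify the result with the inverse limit. Our
argument is essentially that last comparison alone, carried out on arbitrary sets
of numbers, so that no order on tokens is ever introduced. Our equation
$0 = \pair00$ plays the role of the equation ${*} = (\emptyset \to {*})$ in the
web of $D_\infty$.

The closest work is Scott's \emph{Data types as lattices}~\cite{Scott1976}, from
which we take our tools. The graph model is due to Plotkin~\cite{Plotkin1993}
and Scott. Also due to Scott are the function space operation on its retracts,
the relation between suprema of retracts and inverse limits, and the fact that
the range of a continuous closure operator is algebraic. Models obtained as
retracts of other models, and the resulting connection between $D_\infty$ and
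the graph model, are studied further by Koymans~\cite{Koymans1984}. We claim
none of these ideas, nor the classical fact that $D_\infty$ is the range of a
closure operator. Scott gets an algebraic solution of $D \cong D^D$ by iterating
on closure operators, starting from the identity. The stages of that iteration
are not the $D_n$, so it too leaves the comparison with $D_\infty$ to be made.
Our contribution is to observe that a single iteration does everything,
constructively and predicatively. We iterate retractions whose ranges are
exactly the~$D_n$. None of them is a closure operator, but their supremum is
(Lemma~\ref{lem:closure}). The induction that shows this is similar in spirit to
verifications of minimal invariance in the sense of~\cite{Pitts1996}.

\section{Foundations}\label{sec:foundations}

Our setting is that of~\cite{dJE2021}: intensional Martin-L\"of type theory with
natural numbers $\N$, universes $\U_0 : \U_1 : \cdots$, function extensionality,
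propositional extensionality and propositional truncation~\cite{HoTTBook}. The
symbol $\exists$ and the words ``there exists'' denote a truncated $\Sigma$-type,
and we use a witness only when proving a proposition. We call a type
\emph{small} if it lies in $\U_0$.

The set $\Omega : \U_1$ of small propositions is closed under conjunction,
implication and quantification over small types. We write
\[
  \PN \defeq (\N \to \Omega) : \U_1
\]
and use set notation for its elements. For $x,y : \PN$, the proposition
$x \subseteq y$ is small, and the extensionality axioms make $\subseteq$
antisymmetric. Every family in $\PN$ with a small index type $I$ has a union
$\bigcup_i x_i \defeq \{t \mid \exists_{i : I}\, t \in x_i\}$.

\section{Basic Domain Theory}\label{sec:basic}

\subsection{Dcpos and Exponentials}

A poset is a set with a proposition-valued partial order. All our posets have
their carrier in~$\U_1$ and their order valued in $\U_0$ or $\U_1$.

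\begin{definition}[Dcpo]
  A family $\alpha : I \to D$ in a poset is \emph{directed} if there exists an
  element of $I$ and, for all $i,j : I$, there exists $k : I$ with
  $\alpha_i,\alpha_j \below \alpha_k$. The poset is a \emph{dcpo} if each
  directed family with small index type has a supremum $\bigsqcup\alpha$. It is
  \emph{pointed} if it has a least element, and \emph{locally small} if we have
  a $\U_0$-valued relation equivalent to its order.
\end{definition}

For instance, $\PN$ is a dcpo. From now on, directed families have small index
types.

\begin{definition}[Continuous function, compact element]
  A function $f$ between dcpos is \emph{continuous} if $f(\bigsqcup\alpha)$ is
  the supremum of $f \circ \alpha$ for each directed $\alpha$. An
  \emph{isomorphism} is a continuous function with a continuous inverse. An
  element $b$ of a dcpo is \emph{compact} if, for each directed $\alpha$ with
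  $b \below \bigsqcup\alpha$, there exists $i$ with $b \below \alpha_i$.
\end{definition}

A continuous function is monotone, as one sees from the two-element family given
by $x \below y$. Hence it preserves directedness, and continuous functions
compose.

\begin{construction}[$E^D$]\label{con:exp}
  The continuous functions between dcpos $D$ and $E$, ordered pointwise, form a
  dcpo $E^D$. Indeed, the pointwise supremum of a directed family $(f_j)$ is
  continuous, because
  $\bigsqcup_j \bigsqcup_i f_j(\alpha_i) = \bigsqcup_i \bigsqcup_j f_j(\alpha_i)$.
  The definitions of continuity and of the order quantify only over types in
  $\U_0$ and $\U_1$, so the carrier and the order of $E^D$ stay in $\U_1$. As
  suprema are pointwise, evaluation at a point is continuous, and so is
  $f \mapsto u \circ f \circ v$ for continuous $u$ and $v$.
\end{construction}

\subsection{The Graph Model}

We use the bijection $\N \times \N \to \N$ given by
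$\pair km \defeq 2^k(2m+1)-1$, and we let $F_k : \PN$ be the set of positions of
the digit $1$ in the binary expansion of $k$, so that $k = \sum_{u \in F_k} 2^u$.
Note that $\pair00 = 0$, and that $F_k$ is empty exactly when $k = 0$.

\begin{lemma}\label{lem:coding}
  The coding has the following properties.
  \begin{enumerate}[(i)]
  \item Each $F_k$ is compact in $\PN$.
  \item Each $x : \PN$ is the directed union of the sets $F_k \subseteq x$,
    indexed by the small type $\sum_{k : \N} (F_k \subseteq x)$.
  \item If $t = \pair km$ is non-zero, then $m < t$, and $u < t$ for all
    $u \in F_k$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) If all entries of a finite list lie in a directed union, then there exists
  a member of the family containing them all. This follows by induction on the
  length, using inhabitedness for the empty list and an upper bound of two
  members for the step.
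  (ii) The sets $F_k$ include the empty set and the singletons, and are closed
  under binary unions.
  (iii) We have $2m \le t$ with $t > 0$, and $u < 2^u \le k \le 2^k - 1 \le t$.
\end{proof}

\begin{construction}[$\fun$, $\graph$, cf.~\cite{Scott1976}]
  Define $\fun : \PN \to \PN^\PN$ and $\graph : \PN^\PN \to \PN$ by
  \begin{align*}
    m \in \fun(x)(y) &\iff
      \exists_{k : \N}\,(\pair km \in x \text{ and } F_k \subseteq y), \\
    \pair km \in \graph(f) &\iff m \in f(F_k).
  \end{align*}
  The right-hand sides are small propositions. Each $\fun(x)$ is continuous by
  Lemma~\ref{lem:coding}(i). The formulas show that $\fun$ takes unions to
  pointwise unions and that $\graph$ takes pointwise unions to unions, so both
  maps are continuous.
\end{construction}

\begin{lemma}\label{lem:beta}
  We have $\fun(\graph(f)) = f$ for every $f : \PN^\PN$.
\end{lemma}
\begin{proof}
  By definition, $\fun(\graph(f))(y) = \bigcup_{F_k \subseteq y} f(F_k)$. This
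  is $f(y)$ by Lemma~\ref{lem:coding}(ii) and continuity of $f$.
\end{proof}

\begin{definition}[Retraction pair]
  A \emph{retraction pair} for a dcpo $D$ consists of continuous functions
  $s : D \to \PN$ and $r : \PN \to D$ with $r \circ s = \id$.
\end{definition}

\begin{construction}[$s^\sharp$, $r^\sharp$, cf.~\cite{Scott1976}]\label{con:sharp}
  A retraction pair $(s,r)$ for $D$ gives continuous functions
  $s^\sharp : D^D \to \PN$ and $r^\sharp : \PN \to D^D$, defined by
  \[
    s^\sharp(f) \defeq \graph(s \circ f \circ r), \qquad
    r^\sharp(x) \defeq r \circ \fun(x) \circ s.
  \]
  They form a retraction pair for $D^D$, since
  $r^\sharp(s^\sharp(f)) = r \circ s \circ f \circ r \circ s = f$ by
  Lemma~\ref{lem:beta}. The other composite depends only on
  $c \defeq s \circ r$, since by definition
  \begin{equation}\label{eq:sharp}
    s^\sharp(r^\sharp(x)) = \graph(c \circ \fun(x) \circ c).
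  \end{equation}
\end{construction}

\section{Scott's \texorpdfstring{$D_\infty$}{D-infinity}}\label{sec:Dinfty}

\subsection{The Inverse Limit}

We first recall the object under study. In~\cite{dJE2021} the tower starts from
the lifting of the unit type. An element of this lifting is a small proposition
$p$ together with the unique map $p \to \mathbf 1$, and by propositional
extensionality its order amounts to implication. We therefore write it as
$\Omega$. Its suprema are given by $\exists$, and its least element is the false
proposition~$\bot$.

\begin{construction}[$D_n$, $\varepsilon_n$, $\pi_n$]
  Put $D_0 \defeq \Omega$ and $D_{n+1} \defeq D_n^{D_n}$. (For the recursion we
  regard the order of $D_0$ as valued in $\U_1$, like those of the later
  stages.) Define continuous functions $\varepsilon_n : D_n \to D_{n+1}$ and
  $\pi_n : D_{n+1} \to D_n$ by
  \begin{align*}
    \varepsilon_0(p) &\defeq \lambda q.\,p, &
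    \varepsilon_{n+1}(f) &\defeq \varepsilon_n \circ f \circ \pi_n, \\
    \pi_0(g) &\defeq g(\bot), &
    \pi_{n+1}(g) &\defeq \pi_n \circ g \circ \varepsilon_n.
  \end{align*}
\end{construction}

\begin{lemma}\label{lem:deflation}
  We have $\varepsilon_n(\pi_n(g)) \below g$ for all $n : \N$ and $g : D_{n+1}$.
\end{lemma}
\begin{proof}
  For $n = 0$ this says that $g(\bot) \below g(q)$ for all $q$. For $n+1$ it
  says that
  $\varepsilon_n \circ \pi_n \circ g \circ \varepsilon_n \circ \pi_n \below g$,
  which follows from the case $n$ and monotonicity of $g$.
\end{proof}

\begin{construction}[$D_\infty$]
  The dcpo $D_\infty$ has carrier
  \[
    \sum_{\sigma : \prod_{n : \N} D_n}\ \prod_{n : \N}
    \pi_n(\sigma_{n+1}) = \sigma_n
  \]
  and is ordered coordinatewise. Both the carrier and the order lie in $\U_1$.
  Directed suprema exist and are computed coordinatewise, because each $\pi_n$
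  is continuous.
\end{construction}

In~\cite{dJE2021} the compatibility condition is stated for all composites of
consecutive maps $\pi_n$, which is an equivalent proposition. Observe that two
elements of $D_\infty$ that agree at some coordinate agree at all earlier ones.

\subsection{A Retraction onto the Limit}

\begin{construction}[$s_n$, $r_n$]
  We define a retraction pair $(s_n,r_n)$ for each $D_n$. The maps
  \[
    s_0(p) \defeq \{t \mid p\}, \qquad r_0(x) \defeq (0 \in x)
  \]
  preserve all small suprema and satisfy $r_0 \circ s_0 = \id$. Using
  Construction~\ref{con:sharp}, we put
  $(s_{n+1},r_{n+1}) \defeq (s_n^\sharp,r_n^\sharp)$.
\end{construction}

\begin{lemma}\label{lem:compatible}
  We have $\pi_n \circ r_{n+1} = r_n$ and $s_{n+1} \circ \varepsilon_n = s_n$
  for all $n : \N$.
\end{lemma}
\begin{proof}
  We prove both equations together by induction. Since $F_k \subseteq \emptyset$
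  exactly when $k = 0$, and since every number is the code of a pair,
  \begin{align*}
    \pi_0(r_1(x)) &= \bigl(0 \in \fun(x)(\emptyset)\bigr)
                   = \bigl(\pair00 \in x\bigr) = r_0(x), \\
    s_1(\varepsilon_0(p)) &= \graph(\lambda y.\,s_0(p))
                   = \{\pair km \mid p\} = s_0(p).
  \end{align*}
  Assuming both equations for $n$, we get
  \begin{align*}
    \pi_{n+1}(r_{n+2}(x))
      &= \pi_n \circ r_{n+1} \circ \fun(x) \circ s_{n+1} \circ \varepsilon_n
       = r_n \circ \fun(x) \circ s_n = r_{n+1}(x), \\
    s_{n+2}(\varepsilon_{n+1}(f))
      &= \graph(s_{n+1} \circ \varepsilon_n \circ f \circ \pi_n \circ r_{n+1})
       = \graph(s_n \circ f \circ r_n) = s_{n+1}(f). \qedhere
  \end{align*}
\end{proof}

\begin{construction}[$s$, $r$, $c$]\label{con:sr}
  Define $r : \PN \to D_\infty$ and $s : D_\infty \to \PN$ by
  \[
    r(x) \defeq (r_n(x))_{n : \N}, \qquad
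    s(\sigma) \defeq \bigcup_{n : \N} s_n(\sigma_n).
  \]
  The map $r$ lands in $D_\infty$ by Lemma~\ref{lem:compatible}, and is
  continuous because each $r_n$ is. By Lemmas~\ref{lem:compatible}
  and~\ref{lem:deflation},
  \begin{equation}\label{eq:increasing}
    s_n(\sigma_n) = s_{n+1}(\varepsilon_n(\pi_n(\sigma_{n+1})))
    \subseteq s_{n+1}(\sigma_{n+1}).
  \end{equation}
  So $s$ is the supremum of an increasing sequence of continuous functions, and
  hence is continuous. For the rest of the paper, $s$ and $r$ denote these maps,
  and $c \defeq s \circ r$.
\end{construction}

\begin{lemma}\label{lem:retract}
  The maps $s$ and $r$ form a retraction pair for $D_\infty$.
\end{lemma}
\begin{proof}
  Let $\sigma : D_\infty$ and $n : \N$. For $m \ge n$, the elements
  $r(s_m(\sigma_m))$ and $\sigma$ of $D_\infty$ agree at coordinate $m$, because
  $r_m \circ s_m = \id$. They therefore agree at coordinate $n$. So the
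  increasing sequence $m \mapsto r_n(s_m(\sigma_m))$ has the value $\sigma_n$
  for all $m \ge n$. By continuity of $r_n$ its supremum is $r_n(s(\sigma))$.
  Hence $r(s(\sigma))_n = \sigma_n$.
\end{proof}

\subsection{The Isomorphism}

\begin{lemma}\label{lem:fixed}
  We have $c(x) = \graph(c \circ \fun(x) \circ c)$ for every $x : \PN$.
\end{lemma}
\begin{proof}
  The continuous functions $c_n \defeq s_n \circ r_n$ increase with $n$,
  by~\eqref{eq:increasing} applied to the values of~$r$, and their supremum is
  $c$. By continuity of $c_n$ and $\fun(x)$,
  \[
    c \circ \fun(x) \circ c
    = \bigsqcup_n \bigsqcup_m c_n \circ \fun(x) \circ c_m
    = \bigsqcup_n c_n \circ \fun(x) \circ c_n,
  \]
  where the second equality holds because the term at $(n,m)$ is below the
  diagonal term at $\max(n,m)$. Now apply the continuous map $\graph$. By
  \eqref{eq:sharp} for the pairs $(s_n,r_n)$, the right-hand side becomes
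  $\bigcup_n c_{n+1}(x) = c(x)$.
\end{proof}

\begin{theorem}\label{thm:iso}
  The dcpo $D_\infty$ is pointed, has an element other than its least one, is
  locally small, and is isomorphic to $D_\infty^{D_\infty}$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:retract}, $r(\emptyset) \below r(s(\sigma)) = \sigma$ for
  all $\sigma$, so $r(\emptyset)$ is least. It differs from $r(\{0\})$ at
  coordinate $0$. As $s$ and $r$ are monotone and $r \circ s = \id$, the
  proposition $\sigma \below \tau$ is equivalent to the small proposition
  $s(\sigma) \subseteq s(\tau)$.

  Construction~\ref{con:sharp} turns $(s,r)$ into a retraction pair
  $(s^\sharp,r^\sharp)$ for $D_\infty^{D_\infty}$, and
  $s^\sharp \circ r^\sharp = s \circ r$ by~\eqref{eq:sharp} and
  Lemma~\ref{lem:fixed}. The continuous functions
  \[
    \Phi \defeq r^\sharp \circ s : D_\infty \to D_\infty^{D_\infty}, \qquad
    \Psi \defeq r \circ s^\sharp : D_\infty^{D_\infty} \to D_\infty
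  \]
  therefore satisfy $\Psi \circ \Phi = r \circ s \circ r \circ s = \id$ and
  $\Phi \circ \Psi = r^\sharp \circ s^\sharp \circ r^\sharp \circ s^\sharp = \id$.
\end{proof}

\begin{remark}
  This is Scott's isomorphism. To see it, put
  $\pi_{n,\infty}(\sigma) \defeq \sigma_n$ and
  $\varepsilon_{n,\infty} \defeq r \circ s_n$. Then
  $\pi_{n,\infty} \circ \varepsilon_{n,\infty} = r_n \circ s_n = \id$ and
  $\varepsilon_{n,\infty}(\sigma_n) \below r(s(\sigma)) = \sigma$. These two
  properties characterize the usual embedding of $D_n$, since any two maps
  $e,e'$ that have them satisfy $e = e \circ \pi_{n,\infty} \circ e' \below e'$,
  and symmetrically. Lemma~\ref{lem:retract} says that
  $r_n \circ s = \pi_{n,\infty}$, so Lemma~\ref{lem:beta} gives
  \[
    \Psi(f)_{n+1} = r_n \circ s \circ f \circ r \circ s_n
    = \pi_{n,\infty} \circ f \circ \varepsilon_{n,\infty}.
  \]
  This is the formula that defines the isomorphism in~\cite{Scott1972,dJE2021}.
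\end{remark}

\section{Algebraicity}\label{sec:algebraic}

We now show that the finite sets are mapped by $r$ to a basis of $D_\infty$.

\begin{definition}[Small compact basis, cf.~\cite{dJE2024}]\label{def:basis}
  A \emph{small compact basis} for a dcpo $D$ is a map $\beta : B \to D$, with
  $B$ small, such that:
  \begin{enumerate}[(i)]
  \item each $\beta(b)$ is compact;
  \item we have a relation $R : B \to D \to \Omega$ with
    $R(b,x) \iff \beta(b) \below x$;
  \item for each $x : D$, the family of the $\beta(b)$ indexed by
    $\sum_{b : B} R(b,x)$ is directed and has supremum $x$.
  \end{enumerate}
\end{definition}

Such a basis makes $D$ \emph{algebraic} in the sense of~\cite{dJE2021}. That
definition is phrased with the way-below relation, where $y \ll x$ means that
every directed family with supremum above $x$ has a member above $y$. It asks for
a small family of compact elements on which $\ll$ has small values, such that
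each $x$ is a directed supremum of members way below $x$. These conditions follow
from (i)--(iii), because for compact $y$ we have $y \ll x$ if and only if
$y \below x$. (Use the family with the single member $x$ in one direction and
transitivity in the other.)

\begin{lemma}\label{lem:closure}
  We have $x \subseteq c(x)$ for every $x : \PN$.
\end{lemma}
\begin{proof}
  We prove by strong induction on $t : \N$ that $t \in x$ implies $t \in c(x)$
  for all $x : \PN$. If $0 \in x$, then $0 \in s_0(r_0(x)) \subseteq c(x)$.

  Now let $t = \pair km$ be non-zero, with $t \in x$. By
  Lemma~\ref{lem:coding}(iii), the induction hypothesis applies to the elements
  of $F_k$ and to $m$. For the former it gives $F_k \subseteq c(F_k)$, so that
  $m \in \fun(x)(c(F_k))$ by the definition of $\fun$. For $m$ it then gives
  $m \in c(\fun(x)(c(F_k)))$. This says that $t$ belongs to
  $\graph(c \circ \fun(x) \circ c)$, which is $c(x)$ by Lemma~\ref{lem:fixed}.
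\end{proof}

\begin{theorem}\label{thm:algebraic}
  The map $\beta : \N \to D_\infty$ given by $\beta(k) \defeq r(F_k)$ is a small
  compact basis. In particular, $D_\infty$ is algebraic.
\end{theorem}
\begin{proof}
  For all $k : \N$ and $\sigma : D_\infty$ we have
  \begin{equation}\label{eq:adjoint}
    \beta(k) \below \sigma \iff F_k \subseteq s(\sigma).
  \end{equation}
  Indeed, the left-hand side gives
  $F_k \subseteq s(r(F_k)) \subseteq s(\sigma)$ by Lemma~\ref{lem:closure}, and
  the right-hand side gives $r(F_k) \below r(s(\sigma)) = \sigma$. As inclusion
  is small, this proves condition~(ii) of Definition~\ref{def:basis}.

  For~(i), let $\alpha$ be directed with $\beta(k) \below \bigsqcup\alpha$.
  By~\eqref{eq:adjoint} and continuity of $s$, we have
  $F_k \subseteq \bigcup_i s(\alpha_i)$. As $F_k$ is compact, there exists $i$
  with $F_k \subseteq s(\alpha_i)$, that is, with $\beta(k) \below \alpha_i$.

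  For~(iii), Lemma~\ref{lem:coding}(ii) expresses $s(\sigma)$ as the directed
  union of the sets $F_k \subseteq s(\sigma)$. The continuous map $r$ takes this
  family to the required one, which is therefore directed with supremum
  $r(s(\sigma)) = \sigma$.
\end{proof}

\begin{remark}
  Lemma~\ref{lem:closure} fails for every finite stage $c_n = s_n \circ r_n$.
  We have $c_0(\{1\}) = \emptyset$, and if $c_n(\{t\}) = \emptyset$, then
  $c_{n+1}(\{\pair0t\}) = \graph(\lambda y.\,c_n(\{t\})) = \emptyset$. This is
  why its proof is an induction on the elements of $x$ rather than on the stages
  of the tower.
\end{remark}

\section{Conclusion and Future Work}\label{sec:conclusion}

We have derived the isomorphism $D_\infty \cong D_\infty^{D_\infty}$, local
smallness and a small compact basis from one retraction of $\PN$ onto
$D_\infty$. Every supremum we formed has a small index type, and every subset of
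$\N$ we formed is defined by a small proposition, so no resizing is involved.
The only case distinctions concern natural numbers, and no choice is used.

The general results of~\cite{dJE2021,dJE2024} on directed bilimits and
continuous dcpos have other applications, and we neither use nor reprove them.
Our argument depends on the first stage of the tower only through the pair
$(s_0,r_0)$ and the base cases of Lemmas~\ref{lem:deflation},
\ref{lem:compatible} and~\ref{lem:closure}. It would be interesting to know which
other first stages can be treated predicatively by changing the coding. The proof
has not been checked by machine, and a formalization alongside the existing Agda
development is a natural next step.

\end{document}
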